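\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{{\mathsf T}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Powers of Hamilton cycles in Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $k\ge C\log n$ and $n\ge wk+C\log n$, then the $k$-subsets of $[n]$ can be listed cyclically so that any $w$ consecutive sets are pairwise disjoint. This proves a 2005 conjecture of Katona for all $k\ge C\log n$, and determines the largest power of a Hamilton cycle in the Kneser graph $K(n,k)$ for all but $n^{o(1)}$ values of $k$. For smaller $k$ we prove the conjecture asymptotically.

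We first build a random cyclic sequence of slots in which every way of filling the slots respects the disjointness condition. Most slots are filled by a hypergraph matching. The rest are matched perfectly to the unused sets, using the fact, recently exploited by M\"uyesser, that a mild spectral gap survives random sampling.
\end{abstract}

\section{Introduction}

The Kneser graph $K(n,k)$ has the $k$-subsets of $[n]$ as its vertices, two of them being adjacent when they are disjoint. For $2\le k\le n/2$, let $f(n,k)$ be the largest $w$ for which these sets can be listed in a cyclic order, each exactly once, so that any $w$ consecutive sets are pairwise disjoint. Thus $f(n,k)\ge w$ says that $K(n,k)$ contains the $(w-1)$th power of a Hamilton cycle. This parameter is also known as the cyclic matching sequencibility of the complete $k$-uniform hypergraph \cite{BKMS,Mam}. Clearly $wk\le n$, and equality would force the list to have period $w$. Hence
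\begin{equation}\label{eq:upper}
f(n,k)\le\lceil n/k\rceil-1 .
\end{equation}

When $k$ divides $n$, Baranyai's theorem \cite{Bar} splits the $k$-sets into partitions of $[n]$. Katona \cite{Kat} conjectured that, at the cost of one set, disjointness can be kept in a sliding window.

\begin{conjecture}[Katona]\label{conj}
For all $2\le k\le n/2$, we have $f(n,k)\ge\lfloor n/k\rfloor-1$.
\end{conjecture}

The case $k=2$ follows from Walecki's construction, see \cite{Kat,Als}. Deciding when $f(n,k)\ge2$ was itself a problem open since the 1970s, and was settled only recently.

\begin{theorem}[Merino--M\"utze--Namrata \cite{MMN}]
If $n\ge2k+1$ and $(n,k)\ne(5,2)$, then $K(n,k)$ is Hamiltonian.
\end{theorem}

This gives Conjecture~\ref{conj} for $n<4k$. The same authors list the conjecture as an open problem and suggest that \eqref{eq:upper} may be the truth. Brada\v{c} and Janzer \cite{BJ} gave a robust proof of Hamiltonicity when $n-2k$ is at least a large constant. For longer windows and $k\ge3$, the best general bound we know of comes from Baranyai's theorem and has order $n/k^2$, see \cite{Kat}.

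We show that logarithmically many spare elements suffice for windows of any length.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that if $k\ge2$, $k\ge C\log n$, $w\ge2$ and $n\ge wk+C\log n$, then $f(n,k)\ge w$.
\end{theorem}

\begin{corollary}
Conjecture~\ref{conj} holds whenever $k\ge C\log n$. Moreover, for each $n$, we have $f(n,k)=\lceil n/k\rceil-1$ for all but $n^{o(1)}$ values of $k\in[2,n/2]$.
\end{corollary}

Indeed, let $k\ge C\log n$. The first statement follows by taking $w=\lfloor n/k\rfloor-1$, the case $w=1$ being trivial. For the second, write $n=qk+s$ with $1\le s\le k$. If $s\ge C\log n$, then Theorem~\ref{thm:main} and \eqref{eq:upper} give $f(n,k)=q$. Otherwise $k$ divides one of $n-1,\dots,n-\lfloor C\log n\rfloor$, and each of these numbers has $n^{o(1)}$ divisors.

We do not prove the exact conjecture for $3\le k<C\log n$. In this range we obtain it up to a lower order term.

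\begin{theorem}\label{thm:small}
If $n$ is sufficiently large and $2\le k\le(\log n)^2$, then $f(n,k)\ge(1-12n^{-1/10})\,n/k$.
\end{theorem}

Together, the two theorems show that $f(n,k)=(1-o(1))n/k$ whenever $n/k\to\infty$.

\vspace{2mm}
\noindent\textbf{Remarks on the proof and its sources.}
The exact step in the proof of Theorem~\ref{thm:main} comes from M\"uyesser's work \cite{Muy} on Hamilton cycles in mildly pseudorandom graphs. Two applications of the matrix Bernstein inequality show that a small spectral gap is kept when both sides of a bipartite graph are sampled. The gap exceeds the error in the degrees, so Hall's condition holds, even after a sparse perturbation. Sections~\ref{sec:spectral} and~\ref{sec:hall} adapt this argument to inclusion graphs. In \cite{Muy} the sampling statement is credited to Ferber, Han, Mao and Vershynin \cite{FHMV}.

In \cite{Muy}, perfect matchings between random layers are joined into paths. This does not directly give powers, since a set must then avoid its $w-1$ predecessors and $w$ may be as large as $n/\log n$. We therefore settle all the disjointness constraints before choosing any sets. Giving every position its own spare elements would require at least $w$ of them, which we cannot afford. Instead, most positions are grouped into adjacent pairs that share a small pool of elements. Only a few positions get spare elements, and these are the ones to which Hall's theorem is applied. The random pieces of the construction are joined by sequences of transpositions, in the spirit of the sorting network method \cite{HMMP,Muy}.

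The pairs are filled using theorems of Ehard, Glock and Joos \cite{EGJ} and of Haxell \cite{Hax}. Theorem~\ref{thm:small} combines the same construction with a balancing argument that goes back to Baranyai \cite{Bar}.

\vspace{2mm}
\noindent\textbf{Conventions.}
Logarithms are natural, and `with high probability' refers to $n\to\infty$. A $p$-random family contains each $k$-set independently with probability $p$. We use the following form of Chernoff's bound. If $Y$ is a sum of independent random variables with values in $[0,B]$, and $\E Y\le\mu$, then
\begin{equation}\label{eq:chernoff}
\PP(|Y-\E Y|\ge x)\le2\exp\left(-\frac{x^2}{3B\mu}\right)\qquad\text{for }0<x\le\mu .
\end{equation}

\section{Spectral results, subsampling inclusion graphs}\label{sec:spectral}

In this section we show that the inclusion graph between $k$-sets and $(k+a)$-sets keeps its spectral gap when both sides are sampled. We write $\norm{\cdot}$ for the Euclidean and operator norms, and $J$ for an all-ones matrix. If the columns of a matrix $F$ are indexed by $k$-sets, then $F_X$ denotes its restriction to the columns in $X$.

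We begin with the gap before sampling, which is standard (see \cite[Chapter~6]{GM}).

\begin{lemma}\label{lem:eigen}
Let $a\ge1$ and $n\ge2k+a$. Let $W$ be the inclusion matrix with rows indexed by the $k$-subsets and columns by the $(k+a)$-subsets of $[n]$. The eigenvalues of $WW^\tr$ are $\binom{k+a-j}{a}\binom{n-k-j}{a}$ for $0\le j\le k$, and the eigenspace for $j=0$ consists of the constant vectors. In particular, the other eigenvalues are at most $k/(k+a)\le1-1/n$ times the largest.
\end{lemma}

The next statement is our version of \cite[Lemma~2.2]{Muy}.

\begin{lemma}[The gap survives sampling]\label{lem:sample}
Let $a\ge1$ and $n\ge2k+a$. Put $N=\binom nk$ and $d=\binom{k+a}{k}$. Let $P\le N$ be a positive integer, put $p=P/N$ and $m=pd$, and suppose that $m\ge n^{10}$. Let $Z_1,\dots,Z_P$ be independent uniformly random $(k+a)$-subsets of $[n]$, and let $X$ be a $p$-random family independent of them. Let $K$ be the $P\times N$ matrix with $K_{i,A}=1$ if $A\subseteq Z_i$ and $K_{i,A}=0$ otherwise, and put $F=K-(d/N)J$. With high probability the following hold.
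\begin{enumerate}
\item[(i)] Every $k$-set lies in $(1\pm n^{-4})m$ of the sets $Z_i$, and every $Z_i$ contains $(1\pm n^{-4})m$ members of $X$.
\item[(ii)] $\norm{F_X}\le\left(1-\frac1{3n}\right)m$.
\end{enumerate}
\end{lemma}

The proof rests on the following inequality.

\begin{theorem}[Matrix Bernstein {\cite[Theorem~1.4]{Tropp}}]
Let $M_1,\dots,M_s$ be independent random symmetric $r\times r$ matrices with $\E M_j=0$ and $\lambda_{\max}(M_j)\le R$, and put $v=\norm{\sum_j\E M_j^2}$. For all $t>0$,
\[
\PP\Big(\lambda_{\max}\Big(\sum_jM_j\Big)\ge t\Big)\le r\exp\left(-\frac{t^2/2}{v+Rt/3}\right).
\]
\end{theorem}

\begin{lemma}\label{lem:vectors}
Let $f_1,\dots,f_s$ be independent random vectors in $\mathbb R^r$ with $\norm{f_j}^2\le R$ and $\norm{\sum_j\E f_jf_j^\tr}\le\mu$, and let $0<\eta\le1$. With probability at least $1-r\exp(-\eta^2\mu/(3R))$, the matrix with columns $f_1,\dots,f_s$ has squared norm at most $(1+\eta)\mu$.
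\end{lemma}

\begin{proof}
The squared norm equals $\lambda_{\max}(\sum_jf_jf_j^\tr)$. Put $M_j=f_jf_j^\tr-\E f_jf_j^\tr$. Then $\lambda_{\max}(M_j)\le R$, and in the positive semidefinite order $\E M_j^2\preceq\E(f_jf_j^\tr)^2\preceq R\,\E f_jf_j^\tr$. So $v\le R\mu$, and the result follows by taking $t=\eta\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Each of the at most $2^{n+1}$ counts in (i) is binomial with mean $m\ge n^{10}$, so (i) follows from \eqref{eq:chernoff}.

For (ii), put $\eta=n^{-2}$. The rows $u_1,\dots,u_P$ of $F$ are independent and satisfy $\norm{u_i}^2=d-d^2/N\le d$. With $W$ as in Lemma~\ref{lem:eigen},
\[
\E u_iu_i^\tr=\binom n{k+a}^{-1}WW^\tr-\Big(\frac dN\Big)^2J .
\]
Both terms on the right have eigenvalue $d^2/N$ on the constant vectors. Hence $\norm{\sum_i\E u_iu_i^\tr}\le(1-1/n)pd^2$. By Lemma~\ref{lem:vectors} with $R=d$,
\[
\norm F^2\le(1+\eta)(1-1/n)pd^2
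\]
except with probability $2^n\exp(-\eta^2m/6)=o(1)$.

Fix $Z_1,\dots,Z_P$ satisfying this bound and the first half of (i). Each column $f_A$ of $F$ has $\norm{f_A}^2\le2m+P(d/N)^2\le3m$. The vectors $\mathbf 1_{A\in X}f_A$ are independent, and
\[
\Big\lVert\sum_A\E\,\mathbf 1_{A\in X}f_Af_A^\tr\Big\rVert=p\norm F^2\le(1+\eta)(1-1/n)m^2 .
\]
A second application of Lemma~\ref{lem:vectors}, with $R=3m$, gives $\norm{F_X}^2\le(1+\eta)^2(1-1/n)m^2$ except with probability $2^n\exp(-\eta^2m/18)=o(1)$. This implies (ii).
\end{proof}

\section{Building a skeleton}\label{sec:skeleton}

Throughout this section, $n,k,w,a,T$ are integers with
\[
w\ge2,\qquad k>a\ge0,\qquad n\ge wk+3a+1,\qquad T\ge100n^4 .
\]
We construct a random cyclic sequence of $T$ positions, grouped into \emph{slots}, together with rules for filling each slot with $k$-sets. We call this the \emph{$(n,k,w,a,T)$-skeleton}. Any filling will have the required disjointness, though it may repeat sets.

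\subsection{Labels and frames}

Fix the following pairwise disjoint subsets of $[n]$, whose elements we regard as labels:
\begin{itemize}
\item blocks $R_j$ of size $k-a$, indexed by $j$ modulo $w$;
\item blocks $F_j$ of size $a$, indexed by $j$ modulo $w+2$;
\item a block $E$ of size $a$, and one further label $*$.
\end{itemize}
This uses $wk+3a+1\le n$ labels. Fix a permutation $\sigma$ of $[n]$ which maps each $R_j$ onto $R_{j+1}$ and each $F_j$ onto $F_{j+1}$, and fixes all other labels. Permutations are composed from right to left.

A cycle of length $r\ge2$ is a product of at most $r+1$ transpositions of the form $(\ell\ *)$. So, for every permutation of $[n]$, we can fix an expression $\tau_1\cdots\tau_{2n}$ in which each factor is the identity or such a transposition.

Put $L=6n^2+1$. The interval $[T/(L+2),T/L]$ has length at least $2$, so it contains an integer $P\equiv T\pmod2$. We can therefore cut the cyclic sequence of positions into $P$ \emph{segments}, of odd lengths $L_1,\dots,L_P\in\{L,L+2\}$. Number the positions of segment $i$ by $0,\dots,L_i-1$.

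Let $\pi_1,\dots,\pi_P$ be independent uniformly random permutations of $[n]$, and put $\pi_{P+1}=\pi_1$. Each position receives a permutation, called its \emph{frame}, which translates labels into elements. In segment $i$, let $\tau_1\cdots\tau_{2n}$ be the fixed expression for $\pi_i^{-1}\pi_{i+1}\sigma^{-L_i}$. The frame at position $0$ is $\pi_i$. For each $j\in[2n]$, the frame is multiplied on the right by $\tau_j$ just before position $2wj+1$. It does not change at any other time. Thus the last $2w$ positions of the segment have frame $\pi_{i+1}\sigma^{-L_i}$.

\subsection{Slots}

Position $0$ of segment $i$ is a \emph{single slot}. It may be filled with any $k$-subset of the $(k+a)$-set
\[
Z_i=\pi_i(R_0\cup F_0\cup E).
\]
For each odd $t$, positions $t$ and $t+1$ of a segment form a \emph{double slot}. They have a common frame $\psi$. An \emph{option} for this slot is a pair
\[
\big(\psi(R_t\cup S),\ \psi(R_{t+1}\cup S')\big),
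\]
where $(S,S')$ is a partition of $F_t\cup F_{t+1}$ into two sets of size $a$. The slot is filled by placing the two sets of an option at $t$ and $t+1$, respectively. Each double slot has $\binom{2a}a$ options, and the $2\binom{2a}a$ sets occurring in them are distinct.

\begin{lemma}\label{lem:skeleton}
The skeleton has the following properties.
\begin{enumerate}
\item[(i)] In any filling of the slots, any $w$ cyclically consecutive sets are pairwise disjoint.
\item[(ii)] Each frame is uniformly distributed, and $Z_1,\dots,Z_P$ are independent uniformly random $(k+a)$-sets.
\item[(iii)] Let $Y=Y_1+\dots+Y_P$, where $Y_i\in[0,7n^2]$ is determined by the frames of segment $i$. If $\E Y\le\mu$ and $0<x\le\mu$, then
\[
\PP(|Y-\E Y|\ge x)\le6\exp\left(-\frac{x^2}{189n^2\mu}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two sets of an option are disjoint. So consider positions $t<t'$ in different slots with $t'-t\le w-1$. If they lie in consecutive segments $i$ and $i+1$, renumber the positions of the latter as $L_i,L_i+1,\dots$. The last frame $\psi$ of segment $i$ satisfies $\pi_{i+1}=\psi\sigma^{L_i}$. Hence, in the new numbering, the slot of $t'$ is described by the same formulas as before, with frame $\psi$.

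In all cases, then, the sets at $t$ and $t'$ are contained in $\psi(\Lambda)$ and $\psi'(\Lambda')$, where $\psi'=\psi$ or $\psi'=\psi\,(\ell\ *)$ for some $\ell$. Here $\Lambda$ is the union of $R_t$, the blocks $F_j$ with $j$ in the slot of $t$, and the block $E$ if that slot is single. The set $\Lambda'$ is defined in the same way from $t'$.

The sets $\Lambda$ and $\Lambda'$ are disjoint. Indeed, $t\not\equiv t'\pmod w$, and at most one of the two slots is single. Also, the indices $j$ involved are distinct integers in $[t-1,t'+1]$, so they are distinct modulo $w+2$. Finally, $*\notin\Lambda\cup\Lambda'$, so $\psi'(\Lambda')\subseteq\psi(\Lambda'\cup\{*\})$ is disjoint from $\psi(\Lambda)$.

(ii) A frame in segment $i$ has the form $\pi_i\rho$, where $\rho$ is determined by $\pi_i^{-1}\pi_{i+1}$ and is therefore independent of $\pi_i$. The set $Z_i$ depends only on $\pi_i$.

(iii) Split the segments into three classes so that no class contains two cyclically adjacent segments. Within a class the variables $Y_i$ are independent. Apply \eqref{eq:chernoff} to each class with deviation $x/3$.
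\end{proof}

\section{Filling the double slots}\label{sec:double}

We now fill all the double slots with distinct sets, in such a way that the unused sets are close to a random family chosen in advance. The following parameters are used for Theorem~\ref{thm:main}:
\begin{equation}\label{eq:param}
a=\lceil2\cdot10^7\log n\rceil,\qquad D=\binom{2a}a,\qquad d=\binom{k+a}k,\qquad T=N=\binom nk .
\end{equation}
We assume that $n$ is large, $w\ge2$, $k>a$ and $n\ge wk+3a+1$. Then $n^{10^7}\le D\le d\le N\le2^n$, so the $(n,k,w,a,N)$-skeleton is defined. It has $P$ single slots and $(N-P)/2$ double slots. Put $p=P/N$ and $m=pd$, and note that $n^{-3}\le p\le n^{-2}$.

\begin{lemma}\label{lem:double}
Let $X$ be a $p$-random family independent of the skeleton. With high probability, the double slots can be filled with $N-P$ distinct sets so that the family $X^*$ of the $P$ unused $k$-sets has the following property: every $Z_i$ contains at most $n^{-4}m$ members of $X\triangle X^*$.
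\end{lemma}

We use two known results. In the first, a weight function is a map $\omega\colon E(H)\to[0,\infty)$, extended additively to sets of edges.

\begin{theorem}[Ehard--Glock--Joos {\cite[Theorem~1.2]{EGJ}}]\label{thm:egj}
Let $\delta\in(0,1)$, $r\ge2$ and $\varepsilon=\delta/(50r^2)$, and let $\Delta$ be sufficiently large in terms of $\delta$ and $r$. Let $H$ be an $r$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\varepsilon^2})$ edges. Let $\mathcal W$ be a set of at most $\exp(\Delta^{\varepsilon^2})$ weight functions, each satisfying $\omega(E(H))\ge\Delta^{1+\delta}\max_e\omega(e)$. Then $H$ has a matching $\mathcal M$ with $\omega(\mathcal M)=(1\pm\Delta^{-\varepsilon})\omega(E(H))/\Delta$ for all $\omega\in\mathcal W$.
\end{theorem}

\begin{theorem}[Haxell \cite{Hax}]\label{thm:haxell}
If the vertices of a graph of maximum degree at most $\Delta$ are partitioned into non-empty classes of size at least $2\Delta$, then some independent set meets every class.
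\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
In this proof, `slot' means double slot.

\emph{Degrees in the skeleton.} By Lemma~\ref{lem:skeleton}(ii), each option is a uniformly random pair of disjoint $k$-sets. There are $D(N-P)/2$ options in total. So the expected number of slots in which a given $k$-set occurs is $(1-p)D$. The expected number of slots in which a given unordered pair of sets is an option is at most $D/\binom{n-k}k\le1$. Each segment contributes at most $7n^2$ to either count. By Lemma~\ref{lem:skeleton}(iii) and a union bound, with high probability:
\begin{enumerate}
\item[(a)] every $k$-set occurs in $(1-p)D\pm D^{0.9}$ slots;
\item[(b)] every pair of $k$-sets is an option in at most $D^{1/2}$ slots.
\end{enumerate}

\emph{Degrees after sampling.} Fix a skeleton satisfying (a) and (b). Let $V$ be the family of $k$-sets outside $X$. Form $X'\subseteq X$ by keeping each member independently with probability $n^{-5}$. Thus $X'$ is $\theta$-random, where $\theta=pn^{-5}\ge n^{-8}$. With high probability:
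\begin{enumerate}
\item[(c)] every slot has $(1-p)^2D\pm D^{0.9}$ options with both sets in $V$, and at least $n^{-17}D$ options with both sets in $X'$;
\item[(d)] every $k$-set belongs to $(1-p)^2D\pm2D^{0.9}$ options, counted over all slots, whose other set lies in $V$;
\item[(e)] every $Z_i$ contains at least $d/2$ members of $V$ and at most $2n^{-5}m$ members of $X'$.
\end{enumerate}
These follow from \eqref{eq:chernoff} and a union bound. The counts in (c) and (e) are binomial, since different options of a slot involve different sets. For (d), we use (a), and take $B=D^{1/2}$ by (b). Fix $X$ and $X'$ satisfying (c)--(e).

\emph{Filling almost all slots.} Let $H$ be the $3$-uniform hypergraph whose vertices are the slots and the members of $V$. It has an edge $\{s,A,A'\}$ whenever $(A,A')$ is an option of the slot $s$ and $A,A'\in V$. Put $\Delta=(1-p)^2D+2D^{0.9}$. By (c) and (d), all degrees of $H$ lie between $(1-5D^{-0.1})\Delta$ and $\Delta$. A slot and a set lie together in at most one edge, so by (b) all codegrees are at most $D^{1/2}\le\Delta^{2/3}$. Take $\delta=1/3$ and $r=3$ in Theorem~\ref{thm:egj}. Then $\varepsilon=1/1350$ and $\Delta^{\varepsilon^2}\ge n^5$, while $e(H)\le ND\le4^n$.

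We track the following sets of vertices of $H$. For each $k$-set $A$, we take the set of slots in which $A$ occurs. For each $i\in[P]$, we take the set of members of $V$ contained in $Z_i$. There are at most $2^{n+1}$ tracked sets, and each has size at least $D/2$ by (a) and (e). For a tracked set $U$, let $\omega_U(e)=|e\cap U|\le3$. Then
\[
\omega_U(E(H))\ge(1-5D^{-0.1})\Delta|U|\ge3\Delta^{4/3}.
\]
Theorem~\ref{thm:egj} gives a matching $\mathcal M$ which leaves at most $2\Delta^{-\varepsilon}|U|\le n^{-100}|U|$ vertices of each tracked set $U$ uncovered. Fill the slots covered by $\mathcal M$ accordingly.

\emph{Filling the remaining slots.} Define a graph whose vertices are the pairs $(s,o)$, where $s$ is an unfilled slot and $o$ is an option of $s$ with both sets in $X'$. Two vertices are adjacent if their options share a set. Each $k$-set occurs in at most $2n^{-100}D$ unfilled slots, so this graph has maximum degree at most $4n^{-100}D$. By (c), each unfilled slot contributes at least $n^{-17}D$ vertices. Theorem~\ref{thm:haxell} therefore fills the remaining slots with distinct members of $X'$. These differ from the sets already used, which lie in $V$.

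Every member of $X\triangle X^*$ either lies in $X'$ or is a member of $V$ not covered by $\mathcal M$. Hence each $Z_i$ contains at most $2n^{-5}m+n^{-100}d\le n^{-4}m$ members of $X\triangle X^*$.
\end{proof}

\section{Hall's condition for the single slots after perturbation}\label{sec:hall}

The family $X^*$ is not random, but it is close enough to $X$ to inherit its spectral gap. This plays the role of \cite[Lemma~5.1]{Muy}. We first record that a gap exceeding the error in the degrees forces a perfect matching.

\begin{lemma}\label{lem:hall}
Let $K$ be the biadjacency matrix of a bipartite graph with $P\ge3$ vertices on each side. Suppose that all degrees are $(1\pm\eta)m$ and that $\norm{K-(m/P)J}\le(1-\delta)m$, where $m>0$ and $0\le\eta<\delta/6$. Then the graph has a perfect matching.
\end{lemma}

\begin{proof}
Suppose not. By Hall's theorem there are non-empty sets on opposite sides, with no edges between them, whose sizes sum to $P+1$. Let $S$ be the smaller one, and assume by symmetry that it is a set of rows. Then $|S|=sP$ with $0<s\le2/3$, and the neighbourhood of $S$ is contained in a set $S'$ of $sP$ columns.

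Put $x=\mathbf 1_S-s\mathbf 1$ and $y=\mathbf 1_{S'}-s\mathbf 1$. These vectors are orthogonal to $\mathbf 1$ and have squared norm $s(1-s)P$. Hence $x^\tr Ky\le(1-\delta)s(1-s)Pm$. On the other hand, every edge meeting $S$ also meets $S'$, so
\begin{align*}
x^\tr Ky&=(1-s)\mathbf 1_S^\tr K\mathbf 1-s\,\mathbf 1^\tr K\mathbf 1_{S'}+s^2\,\mathbf 1^\tr K\mathbf 1\\
&\ge sPm\big((1-s)(1-\eta)-s(1+\eta)+s(1-\eta)\big)\ge sPm(1-s-2\eta).
\end{align*}
Thus $\delta/3\le\delta(1-s)\le2\eta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:perturb}
In the setting of Lemma~\ref{lem:sample}, suppose that $n$ is large and that (i) and (ii) hold. Let $X^*$ be a family of exactly $P$ sets of size $k$ such that every $Z_i$ contains at most $n^{-4}m$ members of $X\triangle X^*$. Then $X^*$ can be enumerated as $A_1,\dots,A_P$ with $A_i\subseteq Z_i$ for all $i$.
\end{lemma}

\begin{proof}
Put $\eta=n^{-4}$ and $Q=X^*\setminus X$. All row and column sums of $K_{X^*}$ are $(1\pm2\eta)m$. The matrix $K_Q$ has row sums at most $\eta m$ and column sums between $m/2$ and $2m$. Double counting gives $|Q|\le2\eta P$. The squared norm of a non-negative matrix is at most the product of its largest row sum and its largest column sum, so $\norm{K_Q}\le\sqrt{2\eta}\,m$. Since $d/N=m/P$,
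\[
\norm{F_Q}\le\norm{K_Q}+\frac mP\sqrt{P|Q|}\le2\sqrt{2\eta}\,m .
\]
Deleting columns does not increase the norm, so
\[
\norm{K_{X^*}-(m/P)J}=\norm{F_{X^*}}\le\norm{F_X}+\norm{F_Q}\le\Big(1-\frac1{4n}\Big)m .
\]
Now apply Lemma~\ref{lem:hall} with $\delta=1/(4n)$ and degree error $2\eta$.
\end{proof}

\section{Assembling the proofs}

\subsection{Large sets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C\ge10^8$ sufficiently large. The hypotheses give $n\ge C$, so $n$ is large. With the parameters \eqref{eq:param}, they also give $k>a$ and $n\ge wk+3a+1$.

\textbf{Part 1.} Choose the $(n,k,w,a,N)$-skeleton and, independently, a $p$-random family $X$. By Lemma~\ref{lem:skeleton}(ii), the sets $Z_1,\dots,Z_P$ are independent and uniform. Also $m\ge n^{-3}D\ge n^{10}$. So the conclusions of Lemmas~\ref{lem:sample} and~\ref{lem:double} both hold with high probability, and we fix an outcome for which they do.

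\textbf{Part 2.} Fill the double slots as in Lemma~\ref{lem:double}. By Lemma~\ref{lem:perturb}, the unused sets can be enumerated as $A_1,\dots,A_P$ with $A_i\subseteq Z_i$. Place $A_i$ in the single slot of segment $i$. Every $k$-set now appears exactly once in the cyclic sequence. By Lemma~\ref{lem:skeleton}(i), any $w$ consecutive sets are pairwise disjoint.
\end{proof}

\subsection{Small sets}

When $k$ is small, a double slot has too few options for the argument above. We instead apply the skeleton to groups of elements, and place a whole matching at each position.

Suppose that a ground set is partitioned into \emph{groups} of size $h$. The \emph{type} of a $k$-set records the size of its intersection with each group. Given a colouring of the $k$-sets, the \emph{load} of a colour on a group $G$ is the sum of $|A\cap G|$ over the sets $A$ of that colour. The following is a form of Baranyai's theorem \cite{Bar}, and we include its short proof.

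\begin{lemma}\label{lem:baranyai}
Given a colouring of all $k$-sets in which every load is at most $h$, there is a colouring with the same number of sets of each type in each colour, in which sets of the same colour are disjoint.
\end{lemma}

\begin{proof}
Let $\deg_j(x)$ be the number of sets of colour $j$ containing $x$. Among the colourings with the given type counts, choose one minimising $\sum_{j,x}\deg_j(x)^2$. Suppose that $\deg_j(x)\ge2$. By the bound on the loads, some $y$ in the group of $x$ has $\deg_j(y)=0$.

Form a multigraph on the colours as follows. For each $(k-1)$-set $B$ avoiding $x$ and $y$, add an edge, possibly a loop, joining the colours of $B\cup\{x\}$ and $B\cup\{y\}$. Orient the edges so that in- and out-degrees differ by at most one at every vertex. Give $B\cup\{x\}$ the colour of the tail of its edge, and $B\cup\{y\}$ the colour of the head.

This preserves the type counts, the degrees of all other elements, and each sum $\deg_i(x)+\deg_i(y)$. Afterwards $|\deg_i(x)-\deg_i(y)|\le1$ for every colour $i$. So the sum of squares has decreased, a contradiction.
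\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put
\[
\xi=n^{-1/10},\qquad g=\lceil n^{1/5}\rceil,\qquad u=\lceil n^{1/10}\rceil,\qquad h=\lceil n/g\rceil,\qquad v=\lfloor(g-1)/u\rfloor .
\]
Add fewer than $g$ dummy elements to $[n]$, and split the resulting ground set into $g$ groups of size $h$. Let $I(A)$ denote the set of groups met by a set $A$. Put $N'=\binom{gh}k$ and $T=\lceil kN'/((1-4\xi)uh)\rceil$, so that $T\ge n\ge100g^4$.

\textbf{Part 1.} Consider the $(g,u,v,0,T)$-skeleton on the set of groups. It has a unique filling $W_1,\dots,W_T$. Each $W_j$ is a uniformly random set of $u$ groups, and any $v$ cyclically consecutive sets $W_j$ are disjoint.

A given set $I$ of $i\le k$ groups lies in $W_j$ with probability $\rho_i=\binom ui/\binom gi\ge\rho_k$. Since $N'\ge h^k\binom gk$ and $k\binom uk\ge u$, we have $T\rho_k\ge h^{k-1}\ge h$. There are $\exp(O(\log^3n))$ such sets $I$, and $\xi^2h/g^2=\Omega(n^{1/5})$. By Lemma~\ref{lem:skeleton}(iii), we may therefore fix the skeleton so that every such $I$ lies in $(1\pm\xi)T\rho_{|I|}$ of the sets $W_j$.

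Independently colour each $k$-set $A$ with a uniformly random $j\in[T]$ such that $I(A)\subseteq W_j$. For a set $W$ of $u$ groups and a group $G\in W$, let
\[
\lambda=\sum_{A:\,I(A)\subseteq W}\frac{|A\cap G|}{T\rho_{|I(A)|}} .
\]
By symmetry, $\lambda$ does not depend on $W$ or $G$. Summing over $G\in W$ and averaging over $W$ gives $u\lambda=kN'/T$. Hence $(1-5\xi)h\le\lambda\le(1-4\xi)h$.

The expected load of colour $j$ on a group in $W_j$ lies between $\lambda/(1+\xi)$ and $\lambda/(1-\xi)$, and so between $(1-6\xi)h$ and $(1-2\xi)h$. Apply \eqref{eq:chernoff} with $B=k$, $\mu=h$ and $x=\xi h$, and take a union bound over the $Tu=\exp(O(\log^3n))$ loads. We obtain a colouring in which all these loads lie between $(1-7\xi)h$ and $h$. All other loads are zero. In particular, each colour is used on at least $(1-7\xi)uh/k$ sets.

\textbf{Part 2.} Apply Lemma~\ref{lem:baranyai}. Each colour class keeps its size and now consists of disjoint sets. Since types are preserved, the sets of colour $j$ still meet only groups in $W_j$. Delete all sets containing a dummy element. Each class loses fewer than $g$ sets, so it retains at least $\beta=(1-8\xi)uh/k$ of them.

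List the classes one after another in the cyclic order $1,\dots,T$. This lists every $k$-subset of $[n]$ exactly once. Any $\lfloor(v-1)\beta\rfloor$ consecutive sets come from at most $v$ consecutive classes, and so are pairwise disjoint. Finally, $(v-1)u\ge g-2u\ge(1-3\xi)g$, and therefore
\[
f(n,k)\ge\lfloor(v-1)\beta\rfloor\ge(1-11\xi)\frac nk-1\ge(1-12\xi)\frac nk .\qedhere
\]
\end{proof}

\end{document}
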